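# Context-Free Commutative Grammars with Affine Integer Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chistikov, Haase and Halfon proved that context-free commutative grammars with integer counters and resets have a semi-linear reachability relation and an NP-complete reachability problem. We determine how far this theorem extends to other affine updates. A finitely generated monoid of integer matrices preserves semi-linearity if and only if it is finite and $\mathcal R$-trivial. Equivalently, after a change of basis, its updates consist of increments and acyclic affine assignments. This condition can be tested in polynomial time. Reachability is NP-complete for assignments of any fixed depth, where resets have depth one. For unbounded depth, reachability is NEXP-complete and inclusion is co2NEXP-complete. For every other finite monoid, one additional counter makes reachability Ackermann-complete. In particular, transfers destroy semi-linearity, which answers a question of the same authors.

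## 1. Introduction

This paper asks which operations on integer counters can be added to context-free commutative grammars without losing their description in Presburger arithmetic.

A context-free commutative grammar, or communication-free Petri net, describes processes that evolve and spawn other processes independently of each other. Chistikov, Haase and Halfon [1] let these processes share integer counters that can be incremented, decremented and reset. Their main theorem gives an existential Presburger formula of polynomial size for the reachability relation. Reachability and coverability are therefore NP-complete, and they also show that inclusion of reachability sets is coNEXP-complete. They ask whether Presburger definability survives the addition of transfers, that is, of operations $x:=x+y;\ y:=0$.

Under finite-state control it does, as it does for all affine updates whose matrices generate a finite monoid [2]. Grammars raise a further difficulty. The updates of unboundedly many processes are interleaved, and updates that do not commute reveal information about the interleaving.

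#### Our contribution.

We allow arbitrary updates $v\mapsto Av+b$, and call a matrix monoid *tame* if it is finite and $\mathcal R$-trivial.

Our first main result is that the tame monoids are exactly the finitely generated monoids for which all reachability relations are semi-linear (Theorem 17). They have a concrete normal form, computable in polynomial time (Theorem 9). After a rational change of basis, the counters are arranged in layers. A production either adds a constant to a counter or overwrites it with an affine function of counters in lower layers. We call the least number of layers the *depth*. The model of [1] has depth one.

Our second main result gives the complexity of this maximal class. The polynomial-size formula of [1] extends to every fixed depth, with no bound on the number of counters, and so do the NP and coNEXP bounds (Theorem 10). It does not extend to the whole class, where reachability and coverability are NEXP-complete and inclusion is co2NEXP-complete (Theorem 11).

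Third, every finite monoid that is not tame yields an Ackermann-complete reachability problem once a single ordinary counter is added (Theorem 14). Two counters with one reset and one transfer already suffice. The answer to the question of [1] is negative, and inclusion becomes undecidable in the presence of transfers (Corollary 16).

#### Related Work.

Earlier work on affine integer counters mostly concerns finite-state control. Blondin, Haase, Mazowiecki and Raskin [2] handle finite monoids by tracking the matrix product of the remaining run, a device that we use throughout. Blondin and Raskin [3] classify classes of matrices as NP-complete, PSPACE-complete or undecidable; Corollary 18 is the counterpart for grammars. Like them, we detect errors through an inequality that is tight only on faithful runs. Kucharek and Hofman [4] obtain NP bounds for restricted transfers by counting the matrix products along a run. Pimpalkhare, Kincaid and Reps [5] treat certain non-commuting updates along ordinary context-free languages, where there is no interleaving.

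Hague and Lin [6] prove an NP bound for concurrent systems with an explicitly given global control whose only cycles are self-loops. A tame monoid can be viewed as such a control, but one that may have exponentially many states even at depth one.

The triangularizability of finite $\mathcal R$-trivial matrix monoids is known [7]. Our normal form is a linear analogue of the restricted partially ordered automata of [8], and we compute it from a filtration by powers of an ideal, as in [9]. The counting scheme of Section 4 resembles the automata of exponential depth in [10], and the encoding by primes used there follows Haase [12]. Finally, shuffle languages intersected with regular languages need not be semi-linear [11]. In Section 5 the difficulty is that the available control is fixed, and may amount to a single bit.

## 2. Preliminaries

This section fixes notation, states the results that we take from the literature, and defines the model.

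### 2.1. General Notation.

We write $[d]=\{1,\dots,d\}$. Numbers are encoded in binary unless stated otherwise. Counter values are column vectors, and linear forms on them are row vectors. Every matrix monoid contains the identity $I$. We write $M\oplus I_k=\{\mathrm{diag}(A,I_k):A\in M\}$ and call the $k$ new counters *ordinary*.

A monoid $M$ is *$\mathcal R$-trivial* if $WXY=W$ implies $WX=W$ for all $W,X,Y\in M$. Equivalently, $WM=W'M$ implies $W=W'$. It is *tame* if it is finite and $\mathcal R$-trivial. Submonoids of tame monoids are tame.

**Proposition 1.** *Let $M\subseteq\mathbb Z^{d\times d}$ be a monoid with $m$ generators. If $M$ is infinite, then some element of $M$ has infinitely many distinct powers [13]. If $M$ is finite, then $|M|\le (m+1)^{2^{\mathrm{poly}(d)}}$ [14].*

### 2.2. Presburger Arithmetic and Vector Addition Systems.

We allow Presburger variables to range over $\mathbb N$ or $\mathbb Z$.

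**Proposition 2.** *A set is Presburger-definable if and only if it is semi-linear [15]. Truth of existential sentences is in NP [16], and truth of $\forall^*\exists^*$-sentences is in coNEXP [12].*

A *VASS* $\mathcal V$ is a finite automaton, with initial state $q_0$ and final state $q_f$, in which each transition increments or decrements one of $k$ counters over $\mathbb N$. The set $\mathit{reach}(\mathcal V)\subseteq\mathbb N^k$ consists of the vectors reachable in $q_f$ from the zero vector in $q_0$. Ackermann-completeness refers to primitive recursive reductions.

**Proposition 3.** *Deciding $0\in\mathit{reach}(\mathcal V)$ is Ackermann-complete [17, 18, 19]. Some sets $\mathit{reach}(\mathcal V)$ are not semi-linear [20], and inclusion between two such sets is undecidable [21].*

### 2.3. Context-Free Commutative Grammars with Affine Counters.

**Definition 4.** A *grammar* $\mathcal G=(N,d,P,S)$ has a finite set $N$ of non-terminals, $d$ counters, an axiom $S\in N$ and a finite set $P$ of productions
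$$p=(a_p,A_p,b_p,w_p)\in N\times\mathbb Z^{d\times d}\times\mathbb Z^d\times\mathbb N^N .$$
It is a grammar *over $M$* if every $A_p$ lies in $M$. It is *tame* if the matrices $A_p$ generate a tame monoid.

We write multisets of non-terminals additively, with $\varepsilon$ for the empty multiset. A configuration is a pair in $\mathbb N^N\times\mathbb Z^d$, and $p$ induces the steps
$$(s+a_p,\,u)\to(s+w_p,\,A_pu+b_p).$$
The *reachability relation* is $\to^*$, and $\mathit{reach}(\mathcal G,u)=\{v:(S,u)\to^*(t,v)\text{ for some }t\}$. The model of [1] is the case where every $A_p$ is a *reset matrix*, meaning a diagonal matrix with entries in $\{0,1\}$. We consider the same three problems as [1].

- *Reachability:* does $(s,u)\to^*(t,v)$ hold?
- *Coverability:* does $(s,u)\to^*(t,z)$ hold for some $z\ge v$?
- *Inclusion:* does $\mathit{reach}(\mathcal G,u)\subseteq\mathit{reach}(\mathcal H,v)$ hold?

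For a run $p_1\cdots p_n$, put $W_n=I$ and $W_{i-1}=W_iA_{p_i}$. If the counters start at $u$, they end at
$$v=W_0u+\sum_{i=1}^nW_ib_{p_i}.\tag{1}$$
Whether a sequence of productions can be applied depends only on the non-terminals. We use the following result of Verma, Seidl and Schwentick [22], in the form stated in [1].

**Proposition 5.** *One can compute in polynomial time an existential Presburger formula $\varphi_{\mathcal G}(s,t,\alpha)$ that holds if and only if some run rewrites $s$ into $t$ and uses each production $p$ exactly $\alpha(p)$ times.*

For lower bounds it is convenient to prescribe the final values of some counters. Split the counters into *control* and *output* counters, and fix an initial vector $u$ and values $c$ for the control counters. We call $\{x:(c,x)\in\mathit{reach}(\mathcal G,u)\}$ a *section* of $\mathcal G$.

**Lemma 6.** *Membership in a section reduces in polynomial time to reachability. Inclusion between sections reduces in polynomial time to the inclusion problem. Both reductions add only ordinary counters, non-terminals, and productions with matrix $I$.*

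*Proof.* For the first claim, add for every non-terminal $a$ a production $a\to\varepsilon$ that leaves the counters unchanged. These productions can be postponed to the end of a run. Hence $v\in\mathit{reach}(\mathcal G,u)$ if and only if $(S,u)\to^*(\varepsilon,v)$ in the new grammar.

For the second claim, take sections of $\mathcal G$ and $\mathcal H$. Give each grammar the control counters of the other as ordinary counters, initialized to their prescribed values and never changed. Both sections now prescribe the same vector $c$.

Add to $\mathcal H$ a new axiom that can be rewritten into the old one. For each control counter $i$ and sign $\sigma$, it can also be rewritten into a new symbol $Z_{i,\sigma}$, while translating the initial vector to $(c+\sigma e_i,0)$. This symbol has loops that add $\sigma e_i$, or $\pm e_j$ for any counter $j\ne i$. The reachability set of $\mathcal H$ is thereby extended by all vectors whose control part differs from $c$, and by nothing else. So inclusion of the reachability sets is now equivalent to inclusion of the sections. ∎

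## 3. Reachability and Coverability in Tame Grammars

We first establish the normal form for tame monoids. It bounds the number of times the matrices $W_i$ in (1) can change, and we then turn this bound into a Presburger formula.

### 3.1. Tame Monoids are Layered

**Definition 7.** A finite set $\mathcal A$ of rational $d\times d$ matrices is *layered* if the counters can be partitioned into layers $1,\dots,h$ so that, for each $A\in\mathcal A$ and each counter $i$, one of the following holds:

- $A$ *keeps* $i$: row $i$ of $A$ is the $i$-th unit row;
- $A$ *assigns* $i$: row $i$ of $A$ is supported on layers strictly below that of $i$.

The *depth* of $\mathcal A$ is the least $h$ such that $F\mathcal AF^{-1}$ is layered with $h$ layers for some invertible rational $F$. The depth of a grammar is that of its set of matrices.

Reset matrices need only one layer. With two layers, one can also overwrite any upper counter with any affine function of the lower ones. For an example in which the basis matters, place the counters on a rooted tree and allow transfers from a node to its parent. In the basis of subtree sums, such a transfer replaces the sum at one node by the total of the sums at its children. These transfers are therefore layered in that basis.

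**Lemma 8.** *Suppose that a conjugate of $\mathcal A$ is layered, with layers of sizes $d_1,\dots,d_h$. In any sequence $W,\ WA_1,\ WA_1A_2,\dots$ with $A_i\in\mathcal A$, the matrix changes at most*
$$r=\prod_{l=1}^h(d_l+1)-1<\min\{(d+1)^h,\,2^d\}$$
*times. Consequently, $\mathcal A$ generates a tame monoid.*

*Proof.* We may assume that $\mathcal A$ itself is layered. Write $W^{(j)}$ for column $j$ of $W$, and call $j$ *live* if $W^{(j)}\neq0$. For $A\in\mathcal A$,
$$(WA)^{(j)}=[A\text{ keeps }j]\cdot W^{(j)}+\sum_{i\text{ assigned by }A}A(i,j)\,W^{(i)},$$
and only counters $i$ in layers above that of $j$ contribute to the sum.

If $A$ assigns no live counter, then $WA=W$. Otherwise, let $l$ be the highest layer in which it does. The columns in layers above $l$ are unchanged. In layer $l$, the assigned columns become zero and the others are unchanged. So the tuple of the numbers of live counters in layers $h,h-1,\dots,1$ decreases lexicographically. There are $r+1$ such tuples, which gives the bound.

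Deleting the factors that cause no change shows that every element of the monoid is a product of at most $r$ generators. Hence the monoid is finite. If $WXY=W\ne WX$, then repeating $XY$ would cause arbitrarily many changes. Hence it is $\mathcal R$-trivial. ∎

**Theorem 9.** *A finite set $\mathcal A\subseteq\mathbb Z^{d\times d}$ generates a tame monoid if and only if it has a layered conjugate. This can be decided in polynomial time, and a conjugate with the least number of layers can be computed in polynomial time.*

*Proof.* One direction is Lemma 8. For the other, let $M$ be the monoid generated by $\mathcal A$. In the rational span of $M$, let $J$ be the two-sided ideal generated by the matrices $A^2-A$ and $AB-BA$ with $A,B\in\mathcal A$. Define spaces of row vectors by $U_0=0$ and $U_l=\{f:fJ^l=0\}$. They form an increasing chain of $M$-invariant spaces, and $\mathcal A$ acts on each $U_l/U_{l-1}$ by commuting idempotents.

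Assume that $M$ is tame. We first show that $U_d$ is the whole space. Suppose that $U_l$ is not. Among the $W\in M$ with a row outside $U_l$, choose one for which $WM$ is minimal, and let $g$ be such a row. For $A\in\mathcal A$, either all rows of $WA$ lie in $U_l$, or $WAM=WM$ and thus $WA=W$. So $gA\in U_l$ or $gA=g$. The generators therefore act on $(U_l+\mathbb Qg)/U_l$ as the scalars $0$ and $1$, and $J$ acts as zero. It follows that $g\in U_{l+1}\setminus U_l$.

Next, each $U_l/U_{l-1}$ has a basis of common eigenvectors. Let $f\in U_l$ represent one of them. Let $\mathcal B\subseteq\mathcal A$ consist of the generators with eigenvalue $1$ on it, and let $Z$ be their product in any order.

As $M$ is tame, $Z^{a+1}=Z^a$ for some $a$. The minimal polynomial of $Z$ has degree at most $d$, so $Z^{d+1}=Z^d$. Applying $\mathcal R$-triviality to the factors of $Z$ in turn gives $Z^dA=Z^d$ for every $A\in\mathcal B$. The vector $f'=fZ^d$ is congruent to $f$ modulo $U_{l-1}$ and satisfies
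$$f'A=f'\quad(A\in\mathcal B),\qquad f'A\in U_{l-1}\quad(A\notin\mathcal B).$$
Take all these vectors $f'$ as the rows of $F$, with those from $U_l/U_{l-1}$ in layer $l$. Then $F\mathcal AF^{-1}$ is layered.

The number of layers obtained is the least $h$ with $J^h=0$. This is optimal, because in any layered form the elements of $J$ are strictly block triangular.

It remains to bound the running time. Bases of $J,\dots,J^d$ are found by forming products and keeping those that increase the dimension. Every basis element is a product of polynomially many matrices $A$, $A^2-A$ and $AB-BA$, so it has polynomial bit size. Gaussian elimination then gives each $U_l$.

The projections onto the common eigenspaces of $U_l/U_{l-1}$ are products with one factor $A$ or $I-A$ for each $A\in\mathcal A$. Build them factor by factor, discarding those that vanish on the quotient. At each stage the surviving products project onto independent non-zero subspaces, so there are at most $d$ of them. None of these computations requires tameness. The algorithm accepts if $U_d$ is the whole space and the resulting conjugate is layered. ∎

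### 3.2. Reachability and Coverability at Fixed Depth are NP-Complete

As in [1], we cut a run into segments and describe each segment by its Parikh image. We cut at the steps where $W_i$ changes. Encoding (1) directly would require products of variables. Instead, we compute the counters as if all updates inside a segment were translations, and we check that the rest of the run erases the resulting error.

**Theorem 10.** *Let $\mathcal G$ be a tame grammar of depth $h$ with $d$ counters. An existential Presburger formula for its reachability relation can be computed in time polynomial in $|\mathcal G|$ and $\min\{(d+1)^h,2^d\}$. In particular, for every fixed bound $h\ge1$ on the depth, reachability and coverability are NP-complete and inclusion is coNEXP-complete.*

*Proof.* Obtain $r$ from Theorem 9 and Lemma 8. Let $P'$ consist of $P$ and an idle production that consumes and produces nothing and has the identity as its update.

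For $0\le j\le r$, introduce variables $s_j,t_j\in\mathbb N^N$, $\alpha_j\in\mathbb N^P$, $u_j,v_j\in\mathbb Z^d$ and $V_j\in\mathbb Z^{d\times d}$. Segment $j$ is described by
$$\mathrm{seg}_j:=\ \varphi_{\mathcal G}(s_j,t_j,\alpha_j)\ \wedge\ v_j=u_j+\sum_{p\in P}\alpha_j(p)\,b_p\ \wedge\ \bigwedge_{p\in P}\big(\alpha_j(p)=0\vee V_jA_p=V_j\big).$$
For $j\geq 1$, the step before it is described by
$$\mathrm{cut}_j:=\bigvee_{p\in P'}\big(t_{j-1}\ge a_p\ \wedge\ s_j=t_{j-1}-a_p+w_p\ \wedge\ u_j=A_pv_{j-1}+b_p\ \wedge\ V_{j-1}=V_jA_p\big).$$
All these constraints are linear. The formula $\Phi_{\mathcal G}(s,u,t,v)$ quantifies the new variables existentially in
$$(s_0,u_0)=(s,u)\ \wedge\ (t_r,v_r)=(t,v)\ \wedge\ V_r=I\ \wedge\ \bigwedge_{j=0}^r\mathrm{seg}_j\ \wedge\ \bigwedge_{j=1}^r\mathrm{cut}_j .$$

Consider a solution. By Proposition 5, it describes a run that rewrites $s$ into $t$. Let $u_j'$ and $v_j'$ be the true counter values before and after segment $j$ when this run starts from $u$. We show by induction that $V_ju_j'=V_ju_j$ and $V_jv_j'=V_jv_j$.

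Initially $u_0'=u_0$. Every production in segment $j$ satisfies $V_j(A_px+b_p)=V_jx+V_jb_p$ for all $x$, so the first equation implies the second. At a cut that uses $p$,
$$V_ju_j'=V_{j-1}v_{j-1}'+V_jb_p=V_{j-1}v_{j-1}+V_jb_p=V_ju_j .$$
Since $V_r=I$, the run ends with counter values $v$.

Conversely, consider a run from $(s,u)$ to $(t,v)$. By Lemma 8, at most $r$ of its steps satisfy $W_{i-1}\ne W_i$. Cut at these steps, and pad with idle cuts and empty segments. Let $V_j$ be the common value of the $W_i$ on segment $j$, and define $u_j,v_j$ by the equations in the formula, starting from $u_0=u$. The same induction gives $v_r=v$, so $\Phi_{\mathcal G}(s,u,t,v)$ holds.

Reachability and coverability are now expressed by existential sentences, and inclusion by a $\forall^*\exists^*$-sentence. Proposition 2 gives the upper bounds. The lower bounds already hold at depth one [1]. ∎

## 4. Tame Grammars of Unbounded Depth

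In this section we show that the dependence on the depth in Theorem 10 is necessary.

**Theorem 11.** *For tame grammars, reachability and coverability are NEXP-complete and inclusion is co2NEXP-complete. Moreover, reachability at depth at most $h$ is in $\mathrm{NTIME}(n^{O(h)})$, and there is a $\delta>0$ such that it is not in $\mathrm{NTIME}(n^{\delta h})$ for any sufficiently large $h$.*

The upper bounds follow from Theorem 10 and Proposition 2. For the lower bounds, we use the layers to enforce many synchronous rounds, and we store large numbers as multiplicities of non-terminals.

### 4.1. Simulating Synchronous Rounds

A *positive program* is a finite automaton whose transitions $\tau$ carry updates $x\mapsto A_\tau x+b_\tau$ of a vector $x\in\mathbb N^k$, with all coefficients in $\mathbb N$. It starts in a state $q_0$ with $x=(\lambda,0,\dots,0)$, where $\lambda\in\mathbb N$ is arbitrary. In its final state $q_f$ it may output $Lx$, where the integer matrix $L$ is part of the program.

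**Lemma 12.** *Given a positive program and $m,h\ge1$ in unary, one can construct in polynomial time a grammar of depth at most $h+2$ and a section $Y$ of it with the following properties. Every element of $Y$ is an output of the program. Every output of a run with fewer than $(m+1)^h$ transitions belongs to $Y$.*

*Proof.* The non-terminals are *leader* symbols $S$ and $(q,\pi)$, and *workers* $X_{j,\pi}$. Here $q$ is a state, $j\in[k]$, and $\pi\in\{0,1\}$ is a parity. For each transition $\tau$ there are worker productions
$$p_{\tau,j,\pi}:\quad X_{j,\pi}\to\sum_iA_\tau(i,j)\,X_{i,1-\pi}.$$
The counters are arranged as follows.

- The bottom layer contains counters $c_{j,\pi}$, which track the number of workers $X_{j,\pi}$ through constant updates. It also contains a counter $g$, and for each worker production $p$ a counter $e_p$ that $p$ increments.
- For each level $l\in[h]$, layer $l+1$ contains $m$ counters called *cells*.
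- The top layer contains a counter $f$ and the output counters.

Initially $f=1$ and all other counters are zero. The leader begins with the productions $S\to S+X_{1,0}$ and $S\to(q_0,0)$.

For each transition $\tau$ from $q$ to $q'$, each parity $\pi$ and each cell $y$, there is a *check* production
$$(q,\pi)\to(q',1-\pi)+\sum_jb_\tau(j)\,X_{j,1-\pi}.$$
Its *error* is the following linear form, evaluated before the step:
$$\mathit{err}=\sum_jc_{j,\pi}+\sum_{p\notin\{p_{\tau,j,\pi}\,:\,j\in[k]\}}e_p .$$
The check assigns to $y$ the value $1-\mathit{err}$ plus the sum of all cells of lower levels. At the same time, it resets those lower cells and all $e_p$, and it increments $g$.

The final productions are $(q_f,\pi)\to\varepsilon$. Such a production assigns $L\,(c_{1,\pi},\dots,c_{k,\pi})^{\mathsf T}$ to the output counters, sets
$$f:=g-(\text{sum of all cells})+\sum_pe_p,$$
and resets all other counters. The grammar is layered. Let $Y$ be the section in which all counters except the output counters are zero.

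Consider a run that witnesses an element of $Y$. It must apply a final production that assigns $0$ to $f$, and later steps do not affect the output. Before that production, all errors are non-negative. The summand $1-\mathit{err}$ of a check remains part of exactly one cell, unless it is *lost* because a later check overwrites that cell. The value assigned to $f$ is therefore
$$\#\{\text{lost checks}\}+\sum_{\text{other checks}}\mathit{err}+\sum_pe_p .$$
Hence every check has error zero, and no worker moves between the last check and the final production.

Now consider a round that ends with a check for $\tau$ and $\pi$. Inductively, its initial workers all have parity $\pi$, with some vector of multiplicities $x$. In the first round, these are the workers spawned by $S$. Error zero means that only the productions $p_{\tau,j,\pi}$ were used by workers, and that no worker of parity $\pi$ remains. After the check, all workers thus have parity $1-\pi$, with multiplicities $A_\tau x+b_\tau$. So the grammar follows a run of the program and produces its output.

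Conversely, simulate a run of the program round by round. Call a cell *occupied* from the moment a check chooses it until it is next reset. At each check, choose an unoccupied cell on the lowest level that has one. The numbers of occupied cells per level then count the checks in base $m+1$. This allows $(m+1)^h-1$ checks, none of which is lost, so the final production assigns $0$ to $f$. ∎

Fix a one-tape non-deterministic Turing machine $\mathcal T$ that halts within $T(n)>n$ steps and may emit a pair of bits in any step. The pairs emitted during a computation spell two numbers $\mu$ and $\rho$, most significant bits first. Both are zero if nothing is emitted. Let $Z(w)$ be the union of the sets $\rho+\mu\mathbb N$ over all accepting computations on $w$.

**Lemma 13.** *There is a constant $C$, depending on $\mathcal T$, with the following property. Given $w,m,h$ with $(m+1)^h>C\cdot T(|w|)^2$, one can construct a grammar of depth at most $h+2$ that has $Z(w)$ as a section. The running time is polynomial in $|w|+m+h$, with a degree independent of $\mathcal T$.*

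*Proof.* We follow the classical reduction to Post's correspondence problem, using a positive program with variables $\lambda,z,U,V$. The variables $U$ and $V$ store words as numbers with non-zero digits in a fixed base. Appending a letter is then a permitted update.

The program first appends $C_0\#$ to $V$, where $C_0$ is the initial configuration on $w$. It then repeatedly guesses a configuration $C_i$ and a successor $C_i'$, appending $C_i\#$ to $U$ and $C_i'\#$ to $V$. A finite automaton can do this letter by letter, since the two configurations differ only around the head. If the guessed step emits $(\beta,\gamma)$, the program performs $z:=2z+\beta\lambda+\gamma$. Finally, it appends an accepting configuration and $\#$ to $U$, and outputs $(U-V,z)$. At that point the stored words are
$$C_1\#C_2\#\cdots C_{n+1}\#\qquad\text{and}\qquad C_0\#C_1'\#\cdots C_n'\# .$$
They are equal exactly when the guessed steps form an accepting computation on $w$, and in that case $z=\lambda\mu+\rho$.

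The program has size $O(|w|+1)$ and simulates each computation with $O(T(|w|)^2)$ transitions. Apply Lemma 12 and prescribe the value $0$ for the first output counter. ∎

### 4.2. The Lower Bounds

*Proof of Theorem 11.* If $\mathcal T$ emits nothing, then $0\in Z(w)$ if and only if $\mathcal T$ accepts $w$. For a machine running in exponential time, take $m=1$ and $h$ polynomial in $|w|$. Lemmas 13 and 6 show that reachability is NEXP-hard. As in [1], reachability reduces to coverability by maintaining $(v,-v)$ instead of $v$. This replaces $A_p$ by $\mathrm{diag}(A_p,A_p)$ and does not increase the depth.

A language in $\mathrm{NTIME}(n^k)$ has a one-tape machine with $T(n)=O(n^{2k})$. Taking $h=4k$ and a suitable $m=O(n)$ reduces it to reachability at depth at most $4k+2$. The reduction takes time $O(n^c)$, with $c$ independent of $k$. The non-deterministic time hierarchy theorem [23] now gives the constant $\delta$.

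For inclusion, fix a language in 2NEXP. The Cook–Levin construction assigns to each input $w$ a 3-CNF formula $\psi_w$ that is satisfiable exactly when $w$ is in the language. Its variables $x_j$ have indices with exponentially many bits, and membership of a clause in $\psi_w$ can be tested in time exponential in $|w|$.

Say that a prime $p$ *represents* $x_j$ if $j^3<p<(j+1)^3$. By Ingham's theorem [24], such a prime exists for every sufficiently large $j$. After shifting the indices by a constant, every variable is represented.

A number $z\in\mathbb N$ *refutes* the literal $x_j$ if some prime representing $x_j$ does not divide $z$. It refutes $\neg x_j$ if some such prime divides $z$. Call $z$ *bad* if it refutes all literals of some clause.

If $\psi_w$ has a satisfying assignment, then the product of all primes that represent true variables is not bad. Conversely, suppose that $z$ is not bad. Choose one representing prime for each variable, and make the variable true if that prime divides $z$. Every false literal is then refuted by $z$, so the assignment satisfies $\psi_w$. Thus $\psi_w$ is unsatisfiable if and only if every natural number is bad.

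Let $\mathcal T$ guess a clause, primes $p_1,p_2,p_3$ representing its variables, and a number $\rho<\mu=p_1p_2p_3$. It checks that these primes witness that $\rho$ refutes the three literals, and then emits $(\mu,\rho)$. Primality is in NP [25], so $\mathcal T$ runs in exponential time. The set $Z(w)$ is exactly the set of bad numbers. The set $\mathbb N$ is a section of a grammar with one ordinary counter. By Lemmas 13 and 6, deciding $\mathbb N\subseteq Z(w)$ reduces in polynomial time to inclusion for tame grammars. ∎

## 5. Grammars over Monoids that are not Tame

We first treat finite monoids. We then complete the characterization of semi-linearity and apply it to the matrix classes of Blondin and Raskin.

### 5.1. Finite Monoids

**Theorem 14.** *Reachability can be decided in Ackermannian time for grammars whose matrices generate a finite monoid. Moreover, for every finite monoid $M\subseteq\mathbb Z^{d\times d}$ that is not tame:*

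1. *reachability for grammars over $M\oplus I_1$ is Ackermann-complete;*
2. *some grammar over some $M\oplus I_k$ has a reachability set that is not semi-linear;*
3. *inclusion is undecidable for grammars over the monoids $M\oplus I_k$, $k\in\mathbb N$.*

The *component* of an integer row vector $\xi$ is the set $\{\eta\in\xi M:\xi\in\eta M\}$. We use two elements of a component as the values of a shared bit. A leader process then simulates a VASS by communicating with worker processes through this bit.

**Lemma 15.** *Let $M\subseteq\mathbb Z^{d\times d}$ be a finite monoid. Suppose that there are a component $K$ with $|K|\ge2$ and a vector $o\in\mathbb Z^d$ with $\eta o=1$ for all $\eta\in K$. From a VASS $\mathcal V$ with $k$ counters, one can construct in polynomial time*

1. *a reachability instance over $M$ that is positive if and only if $0\in\mathit{reach}(\mathcal V)$;*
2. *a grammar over $M\oplus I_{k+1}$ that has $\mathit{reach}(\mathcal V)$ as a section.*

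*Proof.* *The bit.* Choose distinct vertices $\xi_0,\xi_1$ of the convex hull of $K$. Each $\xi_\alpha$ is the unique minimizer on $K$ of a map $\eta\mapsto\eta c$ with $c\in\mathbb Z^d$. Subtracting $(\xi_\alpha c)\,o$ from $c$ gives a vector $c_\alpha\in\mathbb Z^d$ with
$$\xi_\alpha c_\alpha=0,\qquad \eta c_\alpha\ge1\quad\text{for }\eta\in K\setminus\{\xi_\alpha\}.\tag{2}$$

Choose $A_{10},A_{01}\in M$ with $\xi_0A_{10}=\xi_1$ and $\xi_1A_{01}=\xi_0$. After multiplying $A_{01}$ on the right by a power of $A_{10}A_{01}$, we may assume that $E=A_{10}A_{01}$ is idempotent. Put $A_{00}=I$. Then $\xi_\beta A_{\alpha\beta}=\xi_\alpha$ for $\alpha\beta\in\{00,01,10\}$, and $\xi_0E=\xi_0$.

The orbit $\xi_0M$ is finite. So we can choose $u\in\mathbb Z^d$ and $D\ge1$ such that the numbers $\eta u$, for $\eta\in\xi_0M$, are pairwise distinct modulo $D$. A production of *type* $\alpha\beta$ and *weight* $\kappa$ is one with the update
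$$v\mapsto A_{\alpha\beta}(v+2Dc_\alpha)+2Dc_\beta+\kappa Do .$$
Informally, it claims that the bit equals $\alpha$ before the step and $\beta$ after it.

*Workers.* For $j\in[k]$, let
$$\theta_j={\uparrow}\ {\uparrow}^j\,{\downarrow}^j\ {\uparrow}^{k-j}\,{\downarrow}^{k-j}\ {\downarrow}.$$
These words are distinct and have the same length. Each has equally many letters $\uparrow$ and $\downarrow$, while each of its non-empty proper prefixes has more $\uparrow$ than $\downarrow$.

A worker $T_j$ goes through a chain of productions, one for each letter of $\theta_j$, and then disappears. A letter $\uparrow$ has type $01$ and a letter $\downarrow$ has type $10$. Both have weight $1$. Here and below, chains use fresh intermediate non-terminals.

*The leader.* Let $\Lambda=\{y\in\mathbb Z^d:\xi_0y=0\}$. The leader has the following productions.

- Initial loops $S\to S$ add $\pm Dy$, for $y$ in a fixed basis of the lattice $\Lambda$. A production $S\to q_0$ leaves the counters unchanged.
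- A transition from $q$ to $q'$ that increments counter $j$ becomes $q\to q'+T_j$, leaving the counters unchanged.
- A transition from $q$ to $q'$ that decrements counter $j$ becomes a chain from $q$ to $q'$. For each letter of $\theta_j$, the chain has an *opening* production of weight $-1$ followed by a *closing* production of weight $0$. Their types are $00$ and $10$ for $\uparrow$, and $01$ and $00$ for $\downarrow$.
- The final production $q_f\to\varepsilon$ has the update $v\mapsto Ev$.

Call a run from $(S,u)$ *successful* if it uses the final production and ends with counter values $Eu$. We claim that the leader of a successful run follows a valid run of $\mathcal V$, and that the remaining non-terminals are $\sum_jx_jT_j$, where $x$ is the final vector of that run. We also claim that every run of $\mathcal V$ from $(q_0,0)$ to $q_f$ arises in this way.

*Soundness.* Let $p_1\cdots p_n$ be successful, and put $\eta_i=\xi_0W_i$. Multiplying (1) by $\xi_0$ gives
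$$\xi_0u=\eta_0u+\sum_i\eta_ib_{p_i}.$$
Every $b_p$ is divisible by $D$, so the choice of $u$ forces $\eta_0=\xi_0$. As $\eta_i\in\xi_0M$ and $\eta_0\in\eta_iM$, every $\eta_i$ lies in $K$.

The initial loops precede all other steps and have matrix $I$. At these steps $\eta_i=\xi_0$, so they contribute nothing to the sum. If step $i$ has type $\alpha_i\beta_i$ and weight $\kappa_i$, it contributes $D(\kappa_i+2\eta_{i-1}c_{\alpha_i}+2\eta_ic_{\beta_i})$. Hence
$$\#\{\text{worker steps}\}-\#\{\text{opening steps}\}+2\sum_{i\text{ typed}}\big(\eta_{i-1}c_{\alpha_i}+\eta_ic_{\beta_i}\big)=0.\tag{3}$$
By (2), all terms of the last sum are non-negative.

An opening step is immediately followed by a worker step or by its closing step. Call it *answered* if it is followed by a worker step with the same letter. Suppose that an opening step $i$ is unanswered. If its letter is $\uparrow$, then $\beta_i=0$ and the next step has type $10$. If its letter is $\downarrow$, then $\beta_i=1$ and the next step has type $01$ or $00$. In both cases $\beta_i\ne\alpha_{i+1}$, so the sum in (3) contains $\eta_ic_0+\eta_ic_1\ge1$. Different opening steps give different terms.

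With $a$ answered and $a'$ unanswered opening steps, (3) therefore yields
$$\big(\#\{\text{worker steps}\}-a\big)+a'\le0 .$$
Both summands are non-negative. So every opening step is answered, and there are no other worker steps.

Thus workers move only during decrement chains, and during a chain for counter $j$ their steps spell $\theta_j$. Assume inductively that no worker is partway through its word when the chain begins. Each worker that moves then performs a non-empty prefix of its word. Since $\theta_j$ is balanced, each such prefix must be the whole word. All words have the same length, so exactly one worker moves. The words are distinct, so this worker is a $T_j$. The chain therefore removes exactly one existing $T_j$, which proves the first claim.

*Completeness.* Simulate a run of $\mathcal V$, at first without initial loops. In each decrement chain, let a single worker of the right kind answer all opening steps. The three steps for one letter have types $00,01,10$ or $01,10,00$, so their matrix product is $E$. Together with the final production, this gives $W_0=E$.

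Going backwards from $\eta_n=\xi_0$, we find that $\eta_{i-1}=\xi_{\alpha_i}$ and $\eta_i=\xi_{\beta_i}$ at every typed step. The weights sum to zero. The final vector is therefore $Eu+Dy$ with $y\in\Lambda$. Since the last update is $v\mapsto Ev$, we also have $Ey=y$. Now prepend initial loops with total effect $-Dy$. This changes the final vector by $-DEy=-Dy$, and the run becomes successful.

For statement 1, ask whether $(S,u)\to^*(\varepsilon,Eu)$. For statement 2, add $k$ ordinary output counters that the leader updates as $\mathcal V$ does, and an ordinary control counter that the final production increments. All of them start at zero. Prescribe $Eu$ for the original counters and $1$ for the new control counter. ∎

*Proof of Theorem 14.* Since $M$ is not $\mathcal R$-trivial, there are $W,X,Y\in M$ with $WXY=W\ne WX$. Some row $\xi$ of $W$ satisfies $\xi XY=\xi\ne\xi X$. In $M\oplus I_1$, the component of $(\xi,1)$ thus has at least two elements, and the last unit vector can serve as $o$. The lower bound in item 1 and the undecidability in item 3 follow from Lemma 15, Proposition 3 and Lemma 6. So does item 2, because a section of a semi-linear reachability set is semi-linear.

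For the upper bound we use the construction of [2]. A VASS stores the multiset of non-terminals in its counters and a matrix of the monoid in its state. It also maintains an integer vector as the difference of two vectors of counters. It first guesses $W_0$ and sets the integer vector to $W_0u$. To apply $p$ in state $W$, it guesses $W'$ with $W=W'A_p$, removes $a_p$, adds $w_p$, adds $W'b_p$ to the integer vector, and moves to state $W'$. It must finish in state $I$ with the required non-terminals and integer vector. This is correct by (1). The construction takes elementary time by Proposition 1, so Proposition 3 applies. ∎

**Corollary 16.** *Grammars with transfers can have reachability sets that are not Presburger-definable, and their inclusion problem is undecidable. Reachability is Ackermann-complete already for two counters with resets and transfers, and for three counters with transfers alone.*

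*Proof.* In each dimension, resets and transfers generate a finite monoid. Consider the transfer $(x,y)\mapsto(x+y,0)$ and the reset $(x,y)\mapsto(x,0)$. For the monoid that they generate, the linear forms $x$ and $x+y$ make up a component. Both take the value $1$ on the first unit vector, so Lemma 15 applies without an additional counter. The same holds if the reset is replaced by a transfer from $y$ to a third counter. Conclude as in the proof of Theorem 14. ∎

### 5.2. Semi-Linearity Characterizes Tame Monoids

**Theorem 17.** *Let $M$ be the monoid generated by a finite set $\mathcal A\subseteq\mathbb Z^{d\times d}$. The following conditions are equivalent, and they can be decided in polynomial time:*

1. *every grammar over $M$ has a semi-linear reachability relation;*
2. *$M$ is finite and $\mathcal R$-trivial;*
3. *$\mathcal A$ has a layered conjugate.*

*Proof.* By Theorems 9 and 10, it remains to show that condition 1 implies condition 2. Assume condition 1.

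Suppose that $M$ is infinite. By Proposition 1, there are $A\in M$ and $b\in\mathbb Z^d$ such that $\{A^nb:n\in\mathbb N\}$ is infinite. The grammar with the single production $S\to S+Z$ and update $v\mapsto Av$ shows that the graph of $n\mapsto A^nb$ is semi-linear. One of its linear parts has a period $(q,y)$ with $y\ne0$, and $q\ge1$ because the set is the graph of a function. If $(n_0,x)$ is the base of that part, then $A^{qi}x=x+iy$ for all $i\in\mathbb N$.

Now use the update $v\mapsto A^qv+x$ instead. Starting from zero, it reaches $nx+\binom n2y$ after $n$ steps. This function of $n$ must also have a semi-linear graph. But such functions grow at most linearly, a contradiction. Hence $M$ is finite.

Next, an ordinary counter can be replaced by two non-terminals that are never rewritten and that record its increments and decrements. The original reachability relation is Presburger-definable from the new one. So condition 1 also holds for every $M\oplus I_k$, and Theorem 14(2) shows that $M$ is tame. ∎

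### 5.3. Classes of Matrices

Following [3], a *class* is a set of square integer matrices that contains all identity matrices and is closed under products, under $A\mapsto\mathrm{diag}(A,1)$, and under renaming counters. A *pseudo-transfer* matrix has entries in $\{-1,0,1\}$ and at most one non-zero entry per column. A *pseudo-copy* matrix is the transpose of one.

**Corollary 18.** *Reachability for grammars with matrices from a class $\mathcal C$ is*

1. *NP-complete if $\mathcal C$ contains only reset matrices;*
2. *otherwise Ackermann-complete, if $\mathcal C$ contains only pseudo-transfer matrices or only pseudo-copy matrices;*
3. *undecidable in all remaining cases.*

*All these grammars have semi-linear reachability relations in the first case, and in no other.*

*Proof.* Case 1 is [1], and case 3 holds already under finite-state control [3]. In case 2 all monoids are finite. By Theorems 14 and 17, it suffices to show that a class containing a non-reset matrix $A$ contains a finitely generated monoid that is not tame.

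By Theorem 9, the matrices of a tame monoid are simultaneously triangularizable, with eigenvalues in $\{0,1\}$. This settles the case where $A$ is diagonal.

Otherwise $A(i,j)\ne0$ for some $i\ne j$. Place four copies $I+N_1,\dots,I+N_4$ of $A$ in a larger dimension. In copy $l$, let counters $l$ and $l+1$ (modulo $4$) play the roles of $i$ and $j$, and let all its other counters be private. Then
$$N_1N_3=0\qquad\text{and}\qquad\mathrm{tr}(N_1N_2N_3N_4)=A(i,j)^4\ne0 .$$
If the copies were simultaneously triangularizable, this trace would equal $\mathrm{tr}(N_1N_3N_2N_4)=0$. ∎

## 6. Conclusion

We have identified all finitely generated matrix monoids that preserve semi-linearity of context-free commutative grammars. Up to a change of basis, they consist of layered assignments. The bounds that Chistikov, Haase and Halfon obtained for resets hold at every fixed depth, and they rise by exactly one exponential when the depth is unbounded. Every other finite monoid, together with one ordinary counter, makes reachability as hard as for general Petri nets.

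Two questions about complexity remain open. First, we do not know whether the ordinary counter in Theorem 14(1) can always be removed; the smallest open case is a single counter with updates $x\mapsto\pm x+b$. Second, Theorem 17 rules out semi-linearity for every fixed infinite, finitely generated monoid, but it does not determine for which of them reachability is decidable.
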